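\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Can}{2^{\N}}
\newcommand{\Inc}{[\N]^{\N}}
\newcommand{\Sig}[1]{\boldsymbol{\Sigma}^{1}_{#1}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\title{Compact metric models of discrete dynamical systems}
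\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Good, Greenwood, Knight, McIntyre and Watson characterized the self-maps of a set that are continuous for some compact Hausdorff topology. For compact metrizable topologies they treated bijections, and the general case remained open. We show that it has no characterization of the same kind. In Borel families of maps, the parameters admitting a compact metrizable topology can form an arbitrary projective set, and they can form a $\Sig{2}$-complete set when the maps are countable-to-one.

We also give a complete characterization for countable-to-one maps whose points are all eventually periodic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main problem and its answer}
A \emph{discrete dynamical system} is a set $X$ with a map $T\colon X\to X$. This paper asks when there is a compact metrizable topology on $X$ that makes $T$ continuous. We call such a topology a \emph{compact model}. Three kinds of examples show what can happen.
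\begin{itemize}
\item For each $n\geq1$ and each set $A$ of reals, there is a system, with $T^{n+4}$ constant, that has a compact model exactly when $A$ is $\Sig{n}$.
\item For each Borel set $C$ of increasing sequences, there is a countable-to-one system that has a compact model exactly when the shift graph on $C$ has a finite Borel coloring.
\item An uncountable, countable-to-one system whose points are all eventually periodic has a compact model exactly when it can be made Borel and $T$ maps $\bigcap_nT^n(X)$ onto itself.
\end{itemize}
The main theorem (Theorem \ref{TheoremMain}) uses the first two to answer the characterization problem negatively, in a sense explained below. The third gives a positive answer under two hypotheses, and the first two show that neither hypothesis can be dropped.

\subsection{The open problem on compact metric topologies}
\subsubsection{History and current situation}
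The question of which topologies make a given map continuous goes back to Ellis \cite{Ellis} and to de Groot and de Vries \cite{GV}. Iwanik \cite{Iwanik} studied compact topologies for bijections. The closest earlier work is that of Good, Greenwood, Knight, McIntyre and Watson \cite{GGKMW}. They characterized the maps that are continuous on a compact Hausdorff space, and the bijections that are homeomorphisms of a compact metric space. Their first result also settles our problem for countable $X$, since countable compact Hausdorff spaces are metrizable. Good and Greenwood \cite{GG} later showed that a separable metrizable topology exists whenever $X$ has at most continuum many points.

To our knowledge, the compact metric problem for general maps has stayed open. A related problem, in which a Borel equivalence relation is given instead of an abstract map, is studied in \cite{FKSV}.

\subsubsection{What counts as a characterization?}\label{SubsubsectionMeaning}
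Call a property of systems \emph{projective} if there is an $m$ such that, in every Borel family of systems, the parameters with that property form a $\Sig{m}$ set. This covers every property that can be expressed, for Borel systems, by one formula of second-order arithmetic with predicates for $X$ and $T$.

The criteria of \cite{GGKMW} are of this kind. They refer to the restriction of $T$ to $\bigcap_nT^n(X)$: whether it is surjective or injective, which periods occur, and how many components of each sort there are. By Silver's theorem \cite{Silver}, these numbers are countable or equal to the continuum in a Borel system. For countable-to-one families, these criteria even define sets in the $\sigma$-algebra generated by the analytic sets.

We prove that having a compact model is not projective. For countable-to-one families we prove that it is $\Sig{2}$-hard, so it escapes that $\sigma$-algebra. Using a complexity bound to rule out a characterization is a familiar method; our second result rests on one instance of it, due to Todor\v{c}evi\'{c} and Vidny\'{a}nszky \cite{TV}.

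\subsubsection{What our results leave open}
The theorem does not exclude criteria that quantify over arbitrary subsets of $X$, as the definition itself does. We also do not determine the exact complexity of the countable-to-one case.

\subsection{Technical novelty: grafting}
To construct compact models we cut a system into chains of preimages and fold each chain onto a neighboring one that is at least as long. Folding a branch onto a tallest sibling is a known way to build maps of discrete dynamical systems; see \cite{Novotny} and \cite[Section 5]{HK}. We perform these foldings in continuous families and take their inverse limit. A descent argument shows that the limit has no new points, so it is a compact topology on the original set.

\subsection{Preliminaries and notation}
We work in ZFC. Appendix \ref{AppendixFacts} states the results from descriptive set theory that we use.

\begin{notation}
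We use the following notation.
\begin{itemize}
\item $\N=\{0,1,2,\dots\}$, and $\cc$ is the cardinality of the continuum.
\item $\one\in\Can$ is the constant sequence with value $1$.
\item $\Inc$ is the space of strictly increasing sequences $x=(x_0,x_1,\dots)$, and $Sx=(x_1,x_2,\dots)$.
\item \emph{Locally compact} means locally compact, Hausdorff and second countable. The one-point compactification of such a space $W$ is $W^+=W\cup\{\infty\}$.
\item For $1\leq\ell\leq\infty$, we write $[\ell]=\{j\in\N\mid j<\ell\}$.
\end{itemize}
\end{notation}

\section{Discrete dynamical systems}

\subsection{Definitions}
Let $(X,T)$ be a system. A \emph{subsystem} is a subset $Y$ with $T(Y)\subset Y$. Two points $x,y$ lie in the same \emph{component} if $T^mx=T^ny$ for some $m,n$. The elements of $T^{-1}(x)$ are the \emph{children} of $x$, and a point without children is a \emph{leaf}. If $x$ is not periodic, then $x$ and its iterated preimages form a rooted tree, the \emph{tree above $x$}. To \emph{attach} a rooted tree to $x$ is to make its root a new child of $x$.

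\begin{definition}[Models]
A \emph{compact}, \emph{$\sigma$-compact} or \emph{Polish model} of $(X,T)$ is a metrizable topology of that kind on $X$ for which $T$ is continuous. A \emph{Borel model} is a standard Borel structure on $X$ for which $T$ is Borel.
\end{definition}

Each of the three topological models gives a Borel model.

\begin{definition}[Borel families]
A \emph{Borel family} over a Polish space $P$ is a system $(X,T)$ with a Borel model and a Borel map $\pi\colon X\to P$ such that $\pi T=\pi$. Its members are the subsystems $X_t=\pi^{-1}(t)$. Its \emph{compactness set} is
\[\{t\in P\mid X_t\text{ has a compact model}\}.\]
\end{definition}

The compact model of $X_t$ need not be compatible with the given Borel structure.

\subsection{Rank and core}

\begin{definition}[Rank and core]
The \emph{rank} of $x$ is
\[r(x)=\sup\{n\mid x\in T^n(X)\}\in\N\cup\{\infty\}.\]
The \emph{core} is $X_\infty=\bigcap_nT^n(X)$. The \emph{core condition} is $T(X_\infty)=X_\infty$.
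\end{definition}

The next necessary condition is well known (see \cite{GGKMW}).

\begin{lemma}\label{LemmaCore}
A system with a compact model satisfies the core condition.
\end{lemma}
\begin{proof}
For $x\in X_\infty$, the sets $T^{-1}(x)\cap T^n(X)$ are nonempty, compact and decreasing. Hence they have a common point.
\end{proof}

\begin{example}[A Borel system without a compact model]
For each $a\in\N^\N$, take a ray $x_0\mapsto x_1\mapsto\cdots$ and attach a path with $a(n)$ points to each $x_n$. Let $X$ be the disjoint union of these systems and one fixed point $\ast$. It is Borel and at most two-to-one, and its core is $\{\ast\}$.

Suppose it has a compact model. Then $X\setminus\{\ast\}$ is a union of compact sets $K_0,K_1,\dots$. The compact set $T^n(K_n)$ misses the core, so the rank is bounded on it, say by $b(n)$. For $a=b+1$, the point $x_0$ lies in no $K_n$, a contradiction.
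\end{example}

\section{Three classes of systems}\label{SectionList}
This section defines the systems from the introduction and states which of them have compact models. The propositions are proved in Section \ref{SectionProofs}.

\subsection{Systems from sets of reals}
We first define two trees for each $h\in\N$, to represent the truth values $0$ and $1$.

\begin{definition}[Truth value trees]
The tree $V^0_0$ is a single point, and $V^1_0$ is a root with $\cc$ leaves attached. Inductively:
\begin{itemize}
\item $V^0_{h+1}$ is a root with $\cc$ copies of $V^1_h$ attached.
\item $V^1_{h+1}$ is a root with $\cc$ copies of $V^1_h$ and $\cc$ copies of $V^0_h$ attached.
\end{itemize}
\end{definition}

\begin{definition}[$\PP_n(A)$]
Let $n\geq1$. The \emph{code tree} of $a\in\Can$ has a root with children $y_0,y_1,\dots$, where $i$ leaves and one copy of $V^{a(i)}_n$ are attached to $y_i$.

For $A\subset\Can$, the system $\PP_n(A)$ is a fixed point $\ast$ with $\cc$ copies of the code tree of $a$ attached for each $a\in A\cup\{\one\}$.
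\end{definition}

On $\PP_n(A)$ the map $T^{n+4}$ is constant.

\begin{proposition}[The projective hierarchy]\label{PropositionProjective}
The system $\PP_n(A)$ has
\begin{itemize}
\item a compact model if and only if $A$ is $\Sig{n}$,
\item a $\sigma$-compact model if and only if $A$ is $\Sig{n+1}$,
\item a Polish model if and only if $A$ is $\Sig{n+2}$.
\end{itemize}
\end{proposition}

\subsection{Systems from the shift graph}
Let $C\subset\Inc$ be Borel. We call $C$ \emph{finitely colorable} if there is a Borel map $\gamma$ from $C$ to a finite set with $\gamma(x)\neq\gamma(Sx)$ whenever $x,Sx\in C$.

\begin{definition}[$\X(C)$]
Start with the set
\[C\sqcup\{(x,i)\mid x\in C,\ Sx\notin C,\ i\geq1\}.\]
Put $Tx=Sx$ if $Sx\in C$, put $Tx=(x,1)$ otherwise, and put $T(x,i)=(x,i+1)$. The system $\X(C)$ is obtained by attaching $2x_0+1$ leaves to each $x\in C$ and $2x_i+2$ leaves to each $(x,i)$.
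\end{definition}

The system $\X(C)$ has no periodic points, and the tree above each of its points is finite.

\begin{definition}[$\HH$]
Let $R_n$ be the tree consisting of a root with $\aleph_0$ copies of $R_m$ attached for each $m<n$. Thus $R_0$ is a point. Let
\[\Omega=\{c\in(\Z/3\Z)^\N\mid c_i\neq c_{i+1}\text{ for all }i\},\]
equipped with the shift. The system $\HH$ is obtained by attaching $\aleph_0$ copies of every $R_n$ to each point of $\Omega$.
\end{definition}

The system $\X(C)\sqcup\HH$ is countable-to-one and has no fixed points.

\begin{proposition}[Colorings]\label{PropositionColoring}
The system $\X(C)\sqcup\HH$ has a compact model if and only if $C$ is finitely colorable.
\end{proposition}

\subsection{Eventually periodic systems}

\begin{proposition}[Eventually periodic systems]\label{PropositionPeriodic}
Let $(X,T)$ be an uncountable, countable-to-one system whose points are all eventually periodic. It has a compact model if and only if it has a Borel model and satisfies the core condition.
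\end{proposition}

\begin{example}[The Borel condition is needed]
Let $A\subset\Can$ be uncountable. For each $a\in A$, attach an infinite chain $\cdots\mapsto z_1\mapsto z_0$ to a new fixed point, and attach a leaf to $z_i$ exactly when $a(i)=1$. The union of these systems satisfies the core condition, and it has an evident Borel model if $A$ is Borel. Conversely, in any Borel model, the map sending each fixed point to its sequence $a$ is a Borel injection by Fact \ref{FactLN}. So $A$ is Borel by Fact \ref{FactLS}. Thus this system has a compact model if and only if $A$ is Borel.
\end{example}

\section{Grafting}
This section develops the method for constructing compact models.

\subsection{Gluing one piece}

\begin{lemma}[Gluing]\label{LemmaGluing}
Let $Y\sqcup W$ be a system in which $Y$ is a subsystem. Suppose that $Y$ has a compact model with metric $d$, that $W$ is a locally compact space, and that $\rho\colon W\to Y$ is continuous. Extend $\rho$ by the identity on $Y$, and assume the following.
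\begin{enumerate}
\item The map $T\colon W\to Y\sqcup W$ is continuous for the sum topology, and $T^{-1}(K)$ is compact for every compact $K\subset W$.
\item $d(\rho Tw,T\rho w)\to0$ as $w\to\infty$ in $W$.
\end{enumerate}
Then $Y\sqcup W$ has a compact model that makes $\rho$ continuous and induces the given topologies on $Y$ and on $W$.
\end{lemma}
\begin{proof}
Embed $Y\sqcup W$ in $W^+\times Y$ by $y\mapsto(\infty,y)$ and $w\mapsto(w,\rho w)$. The image is closed, hence compact and metrizable. The subset $W$ is open in it, so $T$ is continuous at the points of $W$.

It remains to consider a sequence $w_k\in W$ that converges to $y\in Y$. This means that $w_k\to\infty$ and $\rho w_k\to y$. The first coordinate of $Tw_k$ tends to $\infty$ by (1), and the second tends to $Ty$ by (2).
\end{proof}

\subsection{Gluing infinitely many strands}

\begin{definition}[Strand]
A \emph{strand} in a system is a subset identified with $U\times[\ell]$, where $U$ is a locally compact space and $T(u,j+1)=(u,j)$ whenever $j+1<\ell$.
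\end{definition}

\begin{lemma}[Grafting]\label{LemmaGrafting}
Let $X=Y_0\sqcup Z_1\sqcup Z_2\sqcup\cdots$, where $Y_0$ is a subsystem with a compact model and the $Z_k=U_k\times[\ell_k]$ are finitely or countably many strands. Suppose that each $k$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] There are continuous maps $g_j\colon U_k\to Y_0$, for $j\in[\ell_k]$, with $Tg_{j+1}=g_j$ and $Tg_0(u)=T(u,0)$.
\item[(b)] There are $k'<k$, $i\in\N$ and a continuous map $e\colon U_k\to U_{k'}$ with $T(u,0)=(e(u),i)\in Z_{k'}$ and $i+1+\ell_k\leq\ell_{k'}$.
\end{enumerate}
Then $X$ has a compact model.
\end{lemma}
\begin{proof}
Let $Y_k=Y_{k-1}\sqcup Z_k$. Define a retraction $\rho_k\colon Y_k\to Y_{k-1}$ by
\[
\rho_k(u,j)=
\begin{cases}
g_j(u)&\text{in case (a)},\\
(e(u),i+1+j)\in Z_{k'}&\text{in case (b)}.
\end{cases}
\]
It commutes with $T$. We apply Lemma \ref{LemmaGluing} inductively with $W=Z_k$. The map $\rho_k$ is continuous on $Z_k$ because $Y_0$ and the earlier strands keep their topologies in $Y_{k-1}$. Condition (1) holds because $T$ equals $T\rho_k$ on $U_k\times\{0\}$ and lowers the second coordinate elsewhere. Condition (2) is trivial. So every $Y_k$ has a compact model and every $\rho_k$ is continuous.

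The inverse limit of the $Y_k$ along the $\rho_k$ is therefore a compact metrizable space with a continuous self-map. Its eventually constant threads form a copy of the system $X$. We show that there are no other threads.

Let $(y_k)$ be a thread. We have $y_k\neq y_{k-1}$ exactly when $y_k\in Z_k$. If $k'<k$ are consecutive indices with this property, then $\rho_k(y_k)=y_{k'}\in Z_{k'}$. So $\rho_k$ is defined by (b), and the second coordinate of $y_k$ is smaller than that of $y_{k'}$. This can happen only finitely often.
\end{proof}

The rank tells us how to cut a system so that the inequality in (b) holds.

\begin{lemma}[Cutting into chains]\label{LemmaCutting}
Suppose that $X$ satisfies the core condition and that every point eventually enters the subsystem $Y_0$. For each $x\notin Y_0$ with $r(x)>0$, one can choose a child $s(x)$ of rank $r(x)-1$, where $\infty-1=\infty$. Given such a choice, call $z\notin Y_0$ a \emph{head} if it is not a value of $s$, and put $\ell(z)=r(z)+1$. Then:
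\begin{enumerate}
\item Every $x\notin Y_0$ is uniquely of the form $s^j(z)$ with $z$ a head and $j\in[\ell(z)]$.
\item If $z,z'$ are heads and $Tz=s^i(z')$, then $i+1+\ell(z)\leq\ell(z')$.
\end{enumerate}
\end{lemma}
\begin{proof}
The child $s(x)$ exists by the definition of rank if $r(x)$ is finite, and by the core condition otherwise. In (1), $z$ is the first head among $x,Tx,T^2x,\dots$. There is one, since the last of these points outside $Y_0$ is a head. For (2), we have $r(z)+1\leq r(Tz)=r(z')-i$.
\end{proof}

\subsection{Locally compact parameters}
In a Borel system, the chains of a given shape are indexed by a Borel set. The next lemma will let us turn countably many such sets into locally compact spaces at once.

\begin{lemma}[Parametrization]\label{LemmaParametrization}
Let $B$ be an uncountable standard Borel space, and let $B_0,B_1,\dots$ be Borel subsets. There is a bijection $\beta\colon[0,1)\to B$ such that each $\beta^{-1}(B_k)$ is the union of an open subset of $(0,1)$ and a countable set.
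\end{lemma}
\begin{proof}
By Fact \ref{FactTopology}, give $B$ a zero-dimensional Polish topology in which all $B_k$ are clopen, and fix a metric. Let $P$ be the perfect kernel of $B$, and let $D\subset P$ be countable and dense. Then $P\setminus D$ is a nonempty zero-dimensional Polish space. Its compact subsets have empty interior, because both $D$ and $P\setminus D$ are dense in $P$. Hence there is a homeomorphism $\beta$ from the irrationals of $(0,1)$ onto $P\setminus D$ \cite[Theorem 7.7]{Kechris}.

Let $q_1,q_2,\dots$ list the rationals in $(0,1)$ that are not of the form $1/m$. Choose an irrational $t_n\in(0,1)$ within $1/n$ of $q_n$. Every nonempty open subset of $P$ contains infinitely many points of $D$. So we can choose distinct points $\beta(q_n)\in D$ within $1/n$ of $\beta(t_n)$, leaving infinitely many points of $D$ unused. The unused points of $B$ form a countably infinite set, and we let $\beta$ map $\{0\}\cup\{1/m\mid m\geq2\}$ bijectively onto it.

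The resulting bijection is continuous at every irrational. Hence every irrational point of $\beta^{-1}(B_k)$ is an interior point.
\end{proof}

\section{Existence of compact models}\label{SectionProofs}
We now prove the three propositions of Section \ref{SectionList} and deduce the main theorem.

\subsection{Eventually periodic systems}

\begin{proof}[Proof of Proposition \ref{PropositionPeriodic}]
Necessity follows from Lemma \ref{LemmaCore}. Conversely, fix a Borel model and assume the core condition. Let $Y_0$ be the set of periodic points. It is uncountable, since every component is countable and contains a cycle. For $p\geq1$, let $B_p$ be the Borel set of least points of the cycles of length $p$, for some fixed Borel linear order on $X$.

\begin{description}
\item[Addresses]
By Fact \ref{FactLN}, the rank is Borel, the map $s$ of Lemma \ref{LemmaCutting} can be chosen Borel, and the set of heads is then Borel. There is also a Borel map $\nu\colon X\to\N$ that is injective on each fiber of $T$.

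Let $z$ be a head, and let $n$ be least with $T^nz\in Y_0$. Write $T^nz=T^ib$ with $b\in B_p$ and $0\leq i<p$. The \emph{address} of $z$ consists of $n$, $p$, $i$ and, for each $m<n$, the values $\nu(T^mz)$ and $r(T^mz)$ and whether $T^mz$ is a head. There are countably many addresses, and $z$ is determined by its address together with $b$. For an address $\alpha$, let $U_\alpha\subset B_p$ be the set of points $b$ that arise from heads with address $\alpha$. It is Borel by Fact \ref{FactLS}.

\item[A compact model of $Y_0$]
Let $W_p$ be the set of points of least period $p$. If $B_p$ is countable, give it any compact metrizable topology, and topologize $W_p$ as $B_p\times\Z/p\Z$. If $B_p$ is uncountable, identify it with $[0,1)$ by applying Lemma \ref{LemmaParametrization} to the sets $U_\alpha\subset B_p$. Then identify $W_p$ with the circle $\R/p\Z$ by $T^ib\mapsto b+i$. In both cases $W_p$ is compact, and there is a continuous map $W_p\to\R/p\Z$ that turns $T$ into $t\mapsto t+1$.

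Fix $q$ with $B_q$ uncountable. For $p\neq q$, let $k_p$ be an integer nearest to $p/q$, and define $\rho$ on $W_p$ as the composite
\[W_p\longrightarrow\R/p\Z\xrightarrow{\ t\,\mapsto\,qk_pt/p\ }\R/q\Z=W_q.\]
On $W_p$ we have $d(\rho Tw,T\rho w)\leq|qk_p/p-1|\leq q/(2p)$. Lemma \ref{LemmaGluing}, with $Y=W_q$ and $W=\bigsqcup_{p\neq q}W_p$, gives a compact model of $Y_0$.

\item[The strands]
If $B_p$ is countable, make each $U_\alpha\subset B_p$ discrete. Otherwise, topologize $U_\alpha$ as the sum of its interior in $(0,1)$ and its countably many other points, taken discrete. Each $U_\alpha$ is then locally compact, and the maps $U_\alpha\to Y_0$, $b\mapsto T^mb$, are continuous. Every inclusion $U_\alpha\subset U_{\alpha'}$ is continuous too, since it sends interior points to interior points.

All heads with address $\alpha$ have the same value $\ell(z)=\ell_\alpha$. Their chains form a strand $Z_\alpha=U_\alpha\times[\ell_\alpha]$, and these strands partition $X\setminus Y_0$.

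If the address $\alpha$ has $n=1$, then $g_j(b)=T^{i-1-j}b$, with the exponent read modulo $p$, verifies condition (a) of Lemma \ref{LemmaGrafting}. If $n>1$, then $Tz=s^{i'}(z')$ for a head $z'$. Both $i'$ and the shorter address $\alpha'$ of $z'$ are determined by $\alpha$. We have $U_\alpha\subset U_{\alpha'}$, and Lemma \ref{LemmaCutting} gives the inequality in (b). List the addresses so that $\alpha'$ always precedes $\alpha$, and apply Lemma \ref{LemmaGrafting}.\qedhere
\end{description}
\end{proof}

\subsection{Systems from the shift graph}
We prove the two directions of Proposition \ref{PropositionColoring} separately.

\begin{lemma}[From a model to a coloring]\label{LemmaModelToColoring}
If $\X(C)\sqcup\HH$ has a compact model, then $C$ is finitely colorable.
\end{lemma}
\begin{proof}
Let $\lambda(y)\in\N\cup\{\infty\}$ be the number of children of $y$ that are leaves. In the compact model the leaves form an open set, so $\lambda$ is Borel by Fact \ref{FactLN}. On $\HH$ it takes only the values $0$ and $\infty$. Hence $C$ is the set where $\lambda$ is finite and odd, and it is Borel in the model.

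For $x\in C$ we have $\lambda(T^ix)\in\{2x_i+1,2x_i+2\}$. So the inclusion $C\to\Inc$ is Borel when $C$ carries the Borel structure of the model. By Fact \ref{FactLS}, every subset of $C$ that is Borel in the model is Borel in $\Inc$.

Since $T$ has no fixed point, compactness gives $\varepsilon>0$ with $d(y,Ty)\geq\varepsilon$ for all $y$. Partition the model into finitely many Borel sets of diameter less than $\varepsilon$. The restriction of this partition to $C$ is the required coloring.
\end{proof}

\begin{lemma}[From a coloring to a model]\label{LemmaColoringToModel}
Let $(X,T)$ be a Borel system without periodic points, in which the tree above every point is finite. Suppose there is a Borel map $\gamma\colon X\to\Z/3\Z$ with $\gamma(Tx)\neq\gamma(x)$ for all $x$. Then $X\sqcup\HH$ has a compact model.
\end{lemma}
\begin{proof}
We code $X$ by sequences over a countable alphabet, compactify, and then graft trees onto the added points.

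\begin{description}
\item[Coding]
Let $\nu\colon X\to\N$ be Borel and injective on each fiber of $T$. If $T^nz=x$, then $z$ is determined by $x$ and the word $u=(\nu(z),\dots,\nu(T^{n-1}z))$, and we write $z=h_u(x)$. Let $\Lambda(x)$ be the finite set of these words, and put $N(x)=|\Lambda(x)|$. Put $h_u(x)=x$ for $u\notin\Lambda(x)$. All these functions are Borel by Fact \ref{FactLN}. By Fact \ref{FactTopology}, we may assume that $X$ is closed in $\N^\N$ and that $T$, $\gamma$, $\nu$, $\Lambda$ and all $h_u$ are continuous.

Define the \emph{letter} of $x$ by
\[a(x)=\Bigl(\gamma(x),\ \nu(x),\ \Lambda(x),\ \bigl(h_u(x)|_{N(x)}\bigr)_{u\in\Lambda(x)}\Bigr),\]
where $z|_N$ denotes the first $N$ terms of $z\in\N^\N$. We call $\gamma(x)$ the color of this letter. The map $a$ is locally constant and takes values in a countable discrete alphabet $A$. It has two further properties.
\begin{enumerate}
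\item[(i)] The letter $a(Tx)$ leaves finitely many possibilities for $a(x)$. Indeed, the one-term word $\nu(x)$ lies in $\Lambda(Tx)$. Once it is known, $\Lambda(x)$ is known, and $h_u(x)=h_{u\nu(x)}(Tx)$ with $N(x)<N(Tx)$.
\item[(ii)] The letters $a(x),\dots,a(T^nx)$ determine $x|_{n+1}$. Indeed, they determine the word $u$ with $x=h_u(T^nx)$, and $N(T^nx)\geq n+1$.
\end{enumerate}
Call a word $w$ of length $n\leq\infty$ \emph{admissible} if it is empty or equals $(a(T^ix))_{i<n}$ for some $x\in X$. By (ii), an infinite admissible word comes from exactly one $x$.

An infinite word $w$ is admissible if all its finite prefixes are. To see this, let $x^{(n)}$ realize the prefix of length $n$. By (ii), the points $x^{(n)}$ converge in $\N^\N$. Their limit lies in $X$, and it realizes $w$ by continuity.

\item[Compactification]
Let $Y_0\subset(A^+)^\N\times\Omega$ consist of the pairs $(w\infty\infty\cdots,c)$ such that $w$ is admissible and $c$ begins with the colors of $w$. If $w$ is infinite, no $\infty$ is appended. The shift maps $Y_0$ to itself.

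The set $Y_0$ is closed. Indeed, consider a limit of points of $Y_0$. By (i), an entry $\infty$ in its first coordinate can only be followed by $\infty$. The entries before the first $\infty$ form a word whose finite prefixes are admissible and whose colors agree with the second coordinate. By the previous step, this word is admissible.

The points with $w$ infinite form a copy of $X$. The others form a subsystem $L$, so $Y_0=X\sqcup L$ as a system. The subsystem $L$ is the disjoint union of compact sets $L_w$, one for each finite admissible word $w$.

\item[Grafting]
For nonempty $w$, the children of a point of $L_w$ correspond to the letters $b$ with $bw$ admissible. So all points of $L_w$ have the same rank $r_w$, the greatest length of a word $v$ with $vw$ admissible. It is finite, being less than the value of $N$ recorded in the first letter of $w$. Prepending the letters of a longest $v$ one at a time, together with their colors, gives continuous maps
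\[g_j\colon L_w\to Y_0\quad(j<r_w),\qquad Tg_0=\mathrm{id},\quad Tg_{j+1}=g_j.\]
For the empty word, $L_w$ is a copy of $\Omega$ and we put $r_w=\infty$. Such maps $g_j$ exist here as well: iterate $c\mapsto(c_0+1,c_0,c_1,\dots)$.

For every $w$ and every $m<r_w$, attach $\aleph_0$ copies of $R_m$ to each point of $L_w$. This adds countably many sets of the form $L_w\times R_m$. Cut $R_m$ into chains as in Lemma \ref{LemmaCutting}, so that each of these sets becomes a countable union of strands with $U=L_w$. The chain that starts at the root has length $m+1\leq r_w$, so its strand satisfies condition (a) of Lemma \ref{LemmaGrafting}. The other strands satisfy (b), once each is listed after the strand it is attached to. Hence the enlarged system has a compact model.

By induction on $r_w$, the tree above a point of $L_w$ is now $R_{r_w}$ for every nonempty $w$. Consequently each point of $\Omega$ has $\aleph_0$ copies of every $R_m$ attached, and nothing else outside $\Omega$. The enlarged system is therefore $X\sqcup\HH$.\qedhere
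\end{description}
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropositionColoring}]
One direction is Lemma \ref{LemmaModelToColoring}. Conversely, a finite Borel coloring of $C$ extends to $\X(C)$: use two new colors alternately on the points $(x,i)$ and a third on the leaves. By Fact \ref{FactKST}, three colors then suffice, and Lemma \ref{LemmaColoringToModel} applies.
\end{proof}

\subsection{Systems from sets of reals}
Let $\KK$ be the class of compact metrizable, $\sigma$-compact metrizable or Polish spaces. For $K\in\KK$, define classes $\Gamma_h(K)$ of subsets of $K$ by the following table.
\[
\begin{array}{l|cccc}
\KK&\Gamma_0&\Gamma_1&\Gamma_2&\Gamma_h\ (h\geq2)\\ \hline
\text{compact}&\text{closed}&F_\sigma&\Sig{1}&\Sig{h-1}\\
\sigma\text{-compact}&F_\sigma&\Sig{1}&\Sig{2}&\Sig{h}\\
\text{Polish}&\Sig{1}&\Sig{2}&\Sig{3}&\Sig{h+1}
\end{array}
\]
Proposition \ref{PropositionProjective} says that $\PP_n(A)$ has a model in $\KK$ if and only if $A\in\Gamma_{n+1}(\Can)$.

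Letting $f\colon K'\to K$ range over the continuous maps with $K'\in\KK$, we have:
\begin{enumerate}
\item[($\Gamma$1)] $\Gamma_0(K)$ consists of the sets $f(K')$.
\item[($\Gamma$2)] $\Gamma_{h+1}(K)$ consists of the sets $f(K'\setminus E')$ with $E'\in\Gamma_h(K')$.
\end{enumerate}
These follow from Fact \ref{FactProjective} and the preservation of compactness by continuous maps. In ($\Gamma$2) one can take $f$ to be the projection $K\times\Can\to K$, except when $\KK$ is the compact class and $h=0$. In that case, a union of closed sets $F_i$ is obtained from
\[E'=K\times\{\infty\},\qquad K'=E'\cup\bigcup_i\bigl(F_i\times\{i\}\bigr)\subset K\times\N^+.\]

\begin{lemma}[Writing truth values]\label{LemmaWriting}
For $K\in\KK$ and $E\in\Gamma_h(K)$, there are continuous maps $K\leftarrow K_1\leftarrow\dots\leftarrow K_{h+1}$ between spaces in $\KK$ such that the tree above $x\in K$ is $V^1_h$ if $x\in E$ and $V^0_h$ otherwise.
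\end{lemma}
\begin{proof}
For $h=0$, write $E=f(K')$ and take $K_1=K'\times\Can$. For $E\in\Gamma_{h+1}(K)$, write $E=f(K'\setminus E')$ as in ($\Gamma$2). Let $K_1=(K'\sqcup K)\times\Can$, mapped to $K$ by $f$ and the identity. Apply the induction hypothesis to $(E'\sqcup K)\times\Can\subset K_1$. Every $x\in K$ then has $\cc$ children of type $V^1_h$. It has $\cc$ children of type $V^0_h$ if $x\in E$, and none otherwise.
\end{proof}

\begin{lemma}[Reading truth values]\label{LemmaReading}
Let $(X,T)$ have a model in $\KK$. Put $E_0=T(X)$ and $E_{h+1}=T(X\setminus E_h)$. Then $E_h\in\Gamma_h(X)$. If the tree above $x$ is $V^b_h$, then $x\in E_h$ if and only if $b=1$.
\end{lemma}
\begin{proof}
The first claim follows from ($\Gamma$1) and ($\Gamma$2). The second follows by induction on $h$, since $x\in E_{h+1}$ means that $x$ has a child outside $E_h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropositionProjective}]
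Suppose that $\PP_n(A)$ has a model in $\KK$. Then $a\in A\cup\{\one\}$ if and only if there are a point $x\neq\ast$ with $Tx=\ast$ and sequences $(y_i)$ and $(z_i)$ such that, for all $i$,
\[Ty_i=x,\quad|T^{-1}(y_i)|=i+1,\quad Tz_i=y_i,\quad z_i\in E_0,\quad\bigl(z_i\in E_n\iff a(i)=1\bigr).\]
Here $z_i\in E_0$ selects the root of the truth value tree, which is not a leaf because $n\geq1$. The condition on $|T^{-1}(y_i)|$ is Borel by Fact \ref{FactLN}, since $T$ is finite-to-one over $T^{-2}(\ast)\setminus T^{-1}(\ast)$. The sets $E_0$, $E_n$ and the complement of $E_n$ all belong to $\Gamma_{n+1}$, which is a class $\Sig{m}$ with $m\geq1$. By Fact \ref{FactProjective}, the set $A\cup\{\one\}$ belongs to $\Gamma_{n+1}$, and so does $A$.

Conversely, let $A\in\Gamma_{n+1}(\Can)$. Write
\[A=\{a\mid\exists y\in\Can\ (a,y)\notin F\},\qquad F\in\Gamma_n(\Can\times\Can).\]
Let $K=(\Can)^3$, and define $\alpha\colon K\to\Can$ by
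\[\alpha(a,y,y')=\begin{cases}a&((a,y)\notin F),\\ \one&((a,y)\in F).\end{cases}\]
Its range is $A\cup\{\one\}$, and each value is taken $\cc$ times.

Let $I$ be the set $\N$, made compact with $0$ as its only limit point. Let $J=\{(i,j)\in\N^2\mid j\leq i\}$, made compact with $(0,0)$ as its only limit point. The projections
\[\{\ast\}\longleftarrow K\longleftarrow K\times I\longleftarrow K\times J\]
are continuous. The set $E=\{(x,i)\in K\times I\mid\alpha(x)(i)=1\}$ is the union of an $F_\sigma$ set and a continuous preimage of $F$. Since $n\geq1$, it belongs to $\Gamma_n(K\times I)$.

Identify $K\times I$ with the closed subspace $j=0$ of $K\times J$, and place the tower of Lemma \ref{LemmaWriting} for $E$ above it. The topological sum of all these finitely many spaces lies in $\KK$. The maps above, with $\ast$ fixed, make it a model of $\PP_n(A)$.
\end{proof}

\subsection{Main theorem}

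\begin{theorem}[Main Theorem]\label{TheoremMain}
\leavevmode
\begin{enumerate}
\item Every projective subset of $\Can$ is the compactness set of a Borel family in which each member has a constant iterate.
\item Some Borel family of countable-to-one systems has a $\Sig{2}$-complete compactness set.
\item An uncountable, countable-to-one system whose points are all eventually periodic has a compact model if and only if it has a Borel model and satisfies the core condition.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $D\subset\Can$ be $\Sig{n+2}$, with $n\geq1$. Choose $G\subset\Can$ that is $\Sig{n+2}$ but not $\Sig{n}$. Put $A_t=\Can$ for $t\in D$ and $A_t=G$ otherwise. The set
\[\{(t,a)\mid a\in A_t\}=(D\times\Can)\cup(\Can\times G)\]
is $\Sig{n+2}$. Hence it is the projection of the complement of a $\Sig{n+1}$ set $F\subset(\Can)^3$.

Carry out the Polish construction in the proof of Proposition \ref{PropositionProjective} with $t$ as an extra coordinate. That is, replace $\{\ast\}$ by the space $\Can$ of parameters, fixed pointwise, and replace $K$ by $\Can\times K$. This gives a continuous self-map $T$ of a Polish space. With $\pi=T^{n+4}$ it is a Borel family over $\Can$ whose member over $t$ is $\PP_n(A_t)$. By Proposition \ref{PropositionProjective}, its compactness set is $D$.

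(2) Let $C$ be the set from Fact \ref{FactTV}. The systems $\X(C_t)\sqcup\HH$ form a Borel family. By Proposition \ref{PropositionColoring}, its compactness set consists of the $t$ for which $C_t$ is finitely colorable.

(3) This is Proposition \ref{PropositionPeriodic}.
\end{proof}

We finish with two consequences.

\begin{corollary}[No projective characterization]
Having a compact model is not a projective property in the sense of \S\ref{SubsubsectionMeaning}, even for systems with a constant iterate. In particular, no formula of second-order arithmetic characterizes the Borel systems that have a compact model.
\end{corollary}
\begin{proof}
Otherwise, by Theorem \ref{TheoremMain}(1), all projective subsets of $\Can$ would lie in one class $\Sig{m}$.
\end{proof}

Cardinality alone can make the existence of a compact model undecidable: the identity map on $\omega_1$ has one exactly when the continuum hypothesis holds. The next example does not depend on that hypothesis.

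\begin{corollary}[Independence]
Let $A$ be the set of constructible elements of $\Can$. ZFC proves that $\PP_1(A)$ has both a $\sigma$-compact model and a Polish model. If ZFC is consistent, then ZFC together with the continuum hypothesis does not decide whether it has a compact model.
\end{corollary}
\begin{proof}
The set $A$ is $\Sig{2}$ \cite[Chapter 25]{Jech}. By Proposition \ref{PropositionProjective}, the first claim holds, and a compact model exists exactly when $A$ is analytic. This is the case if $V=L$.

In the extension of $L$ by one Cohen real, the continuum hypothesis holds and $A$ is not meager \cite[Section 3.3]{BJ}. There $A$ is a proper dense subgroup of $(\Z/2\Z)^\N$. A nonmeager subgroup with the Baire property is clopen \cite[Section 9.C]{Kechris}. So $A$ lacks the Baire property and is not analytic.
\end{proof}

\appendix
\section{Facts from descriptive set theory}\label{AppendixFacts}

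\begin{fact}[Luzin--Novikov; {\cite[Section 18.C]{Kechris}}]\label{FactLN}
Let $f\colon X\to Y$ be a countable-to-one Borel map of standard Borel spaces. Then there is a Borel map $X\to\N$ that is injective on each fiber. Moreover, $f$ sends Borel sets to Borel sets, the function $y\mapsto|f^{-1}(y)|$ is Borel, and $f$ has a Borel right inverse on $f(X)$.
\end{fact}

\begin{fact}[Luzin--Souslin; {\cite[Section 15.A]{Kechris}}]\label{FactLS}
An injective Borel map of standard Borel spaces sends Borel sets to Borel sets.
\end{fact}

\begin{fact}[Change of topology]\label{FactTopology}
Let $X$ be a standard Borel space with countably many Borel maps from $X$ to itself or to countable discrete sets. Then $X$ is Borel isomorphic to a closed subset of $\N^\N$ on which all these maps are continuous.
\end{fact}

To obtain this, repeatedly refine a zero-dimensional Polish topology so that the preimages of a countable clopen basis become clopen, and take the topology generated by all stages \cite[Section 13.A]{Kechris}. Then apply \cite[Theorem 7.8]{Kechris}.

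\begin{fact}[Projective sets; {\cite[Sections 14.A and 37.A]{Kechris}}]\label{FactProjective}
Let $K$ be a Polish space. The $\Sig{1}$ subsets of $K$ are the continuous images of Polish spaces, and also the projections of $G_\delta$ subsets of $K\times\Can$. For $m\geq1$, the $\Sig{m+1}$ subsets of $K$ are the projections of complements of $\Sig{m}$ subsets of $K\times\Can$. Each class $\Sig{m}$ is closed under countable unions and intersections and under Borel images and preimages. It is contained in $\Sig{m+1}$, properly so for subsets of $\Can$.
\end{fact}

For a $\sigma$-compact metrizable space, we apply Fact \ref{FactProjective} inside a Polish completion.

\begin{fact}[Kechris--Solecki--Todor\v{c}evi\'{c} \cite{KST}]\label{FactKST}
Let $T$ be a Borel self-map of a standard Borel space. If there is a Borel map $\gamma$ to a finite set with $\gamma(Tx)\neq\gamma(x)$ for all $x$, then there is one with at most three values.
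\end{fact}

\begin{fact}[Todor\v{c}evi\'{c}--Vidny\'{a}nszky \cite{TV}]\label{FactTV}
There is a Borel set $C\subset\N^\N\times\Inc$ such that the set of $t\in\N^\N$ for which the section $C_t$ is finitely colorable is $\Sig{2}$-complete.
\end{fact}

\end{document}
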